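# Mixing of critical percolation clusters on arbitrary graphs: weaker hypotheses and optimal tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nachmias and Peres showed that, under two assumptions on intrinsic balls, percolation clusters of size $n^{2/3}$ in an $n$-vertex graph have diameter of order $n^{1/3}$ and mixing time of order $n$. Their error probabilities are polynomial. We show that the mixing time statement needs only bounded expected degrees and expected cluster sizes $O(n^{1/3})$. In their setting, we also determine the optimal stretched-exponential tails of the volume, diameter and mixing time. The main tool is a lower bound on the relaxation time that holds for every random graph with independent edges.

## 1. Introduction

Let $V$ be a set of $n$ vertices. Each pair $e$ of vertices is *open* independently, with probability $p_e\in[0,1]$. This includes bond percolation on any finite graph. Write $K(v)$ for the cluster of $v$, $d$ for distance in the open graph, and $B(v,r)=\{u:d(v,u)\le r\}$.

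A cluster $K$ has $|K|$ vertices and $\|K\|$ edges. Its mean distance is
$$\bar d(K)=|K|^{-2}\sum_{u,v\in K}d(u,v)\le\operatorname{diam}K.$$
We write $t_{\rm mix}(K)$ for the total variation mixing time, at threshold $1/4$, of lazy simple random walk on $K$, and $t_{\rm rel}(K)$ for the inverse of its spectral gap. Given $\beta>0$, call $K$ *large* if $|K|\ge\max(2,\beta n^{2/3})$.

### Previous results

Nachmias and Peres [NP, Theorem 1.2] consider graphs of maximum degree at most $\Delta\ge3$, with $p(\Delta-1)\le1+O(n^{-1/3})$. They prove that large clusters have volume, diameter and mixing time within a factor $A$ of $n^{2/3}$, $n^{1/3}$ and $n$, except with probability polynomially small in $A$. Their general result [NP, Theorem 6.1] assumes that, in every subgraph and for all $v$ and all integers $1\le r\le n^{1/3}$,
$$\mathbb E\|B(v,r)\|\le c_1r,\qquad \mathbb P(\exists u:\ d(v,u)=r)\le c_2/r.\tag{NP}$$

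Later work goes in three directions.

* **More graphs.** Kozma and Nachmias [KN2] verified this criterion under the finite triangle condition of [BCHSS], which covers the hypercube. Heydenreich and van der Hofstad [HH] treated high-dimensional tori.
* **Better tails.** The volume tail $e^{-cA^3}$ is known for particular models, such as $G(n,p)$ [P] and random regular graphs [NP2, DR]. For these two models, [NP, Proposition 1.4] gives the upper tail $e^{-cA^{3/2}}$ for the diameter. On arbitrary regular graphs, [NP, D] give the volume tail $O(A^{-3/2})$, which Hutchcroft's universal tightness theorem [H] improves to $e^{-cA}$. Croydon, Hambly and Kumagai [CHK] prove limit theorems and tail estimates for mixing times in $G(n,p)$. There the upper tail is exponential, but the lower-tail bounds I know of are polynomial.
* **Scaling limits.** These are known for $G(n,p)$ [ABG], the hypercube [BBN], and high-dimensional tori and lattices [BN, BH]. On lattices they include convergence of mixing times [CCF]. These results are finer than ours for those graphs, but they do not give bounds on general graphs.

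### New results

Put
$$D=\max_v\sum_{e\ni v}p_e,\qquad \chi=\max_v\mathbb E|K(v)|,\qquad \theta(s)=\max_v\mathbb P(|K(v)|\ge s).$$
For $\lambda\ge1$, consider a susceptibility hypothesis and a tail hypothesis:
$$D\le\lambda\quad\text{and}\quad\chi\le\lambda n^{1/3};\tag{S}$$
$$D\le\lambda\quad\text{and}\quad\theta(s)\le\lambda s^{-1/2}\ \text{ for }0<s\le n^{2/3}.\tag{T}$$
Up to the value of $\lambda$, we have (NP) $\Rightarrow$ (T) $\Rightarrow$ (S). For the first implication, (NP) gives $D\le c_1$ and $\theta(s)\le c_2/r+(1+c_1r)/s$; take $r=\lfloor\sqrt s\rfloor$. The second is proved in Section 5.1.

**Theorem 1.** *Assume (S) or (T). There are $C,c>0$, depending only on $\lambda$ and $\beta$, such that for all $n$ and all $A\ge1$, the probability that some large cluster $K$ has a given property below is at most $C\exp(-cA^\gamma)$.*

| Property | $\gamma$ under (S) | $\gamma$ under (T) | Bound in [NP, Theorem 6.1] |
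|---|---|---|---|
| $\lvert K\rvert>An^{2/3}$ | $2$ | $3$ | $O(A^{-1})$ |
| $t_{\rm mix}(K)>An$ | $2/3$ | $1$ | $O(A^{-1/2})$ |
| $t_{\rm mix}(K)<n/A$ | $1/3$ | $2/3$ | $O(A^{-1/13})$ |
| $\operatorname{diam}K>An^{1/3}$ | no bound holds | $3/2$ | $O(A^{-1})$ |
| $\operatorname{diam}K<n^{1/3}/A$ | $1$ | $2$ | $O(A^{-1})$ |
| $\bar d(K)>An^{1/3}$ | $1$ | $3/2$ | |
| $\bar d(K)<n^{1/3}/A$ | $1$ | $2$ | |

*The first row also holds for $\|K\|$, after adding $C\exp(-An^{2/3}/4)$ to the bound.*

**Theorem 2 (optimality).**

(a) *Every exponent in the (T) column is best possible. In $G(n,1/n)$ with $\beta=1$, each event has probability at least $\exp(-CA^\gamma)$ for all $A\ge1$ and $n\ge n_0(A)$.*

(b) *There are models satisfying (S), with $\lambda$ fixed, in which some large cluster has diameter at least $cn^{1/3}\log n$ with probability bounded away from zero. In particular, (S) is strictly weaker than (NP).*

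The (S) column needs no ball growth estimate, one-arm estimate, triangle condition or symmetry. For example, it applies to every transitive graph of bounded degree at the critical point of [BCHSS], defined by $\chi=\lambda n^{1/3}$.

The (T) column applies to all graphs covered by [NP, KN2]. It improves the constant $A(\varepsilon)$ in [NP, Theorem 1.2] from $O(\varepsilon^{-13})$ to the optimal $O(\log^{3/2}(1/\varepsilon))$. To my knowledge, the lower tail of the mixing time is new even for $G(n,1/n)$.

As in [NP], we do not assert that large clusters exist. We also do not claim that the exponents under (S) are optimal.

All the lower tails come from the following inequality, which has no assumption on degrees or on $n$.

**Theorem 3.** *Consider any finite random graph with independent edges. Let $h\in(0,1]$ and $m\ge2/h$, and suppose that*
$$\max_u\mathbb E\big[1-(1-h)^{|K(u)|}\big]\le M\le1/16.$$
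*Then for every $v$, each of the events*
$$\big\{|K(v)|\ge m,\ t_{\rm rel}(K(v))\le(8M)^{-3}\big\}\qquad\text{and}\qquad\big\{|B(v,\tfrac1{4M})|\ge m\big\}$$
*has probability at most $44Me^{-hm/11}$.*

The proof studies the maximum flow from a growing set to a ghost vertex. We show that this flow grows slowly, whereas a large spectral gap would force it to grow quickly.

## 2. Standard tools

Constants $C,c>0$ may change from line to line. The BK inequality [BK] states that $\mathbb P(\mathcal A_1\circ\dots\circ\mathcal A_k)\le\prod_i\mathbb P(\mathcal A_i)$ for increasing events, where $\circ$ denotes occurrence on disjoint sets of open edges.

Let $K$ be a connected graph with at least two vertices, and put $\mathcal E(f)=\sum_{xy}(f(x)-f(y))^2$, summed over its edges. Then
$$\min_{a\in\mathbb R}\sum_x(f(x)-a)^2\le t_{\rm rel}\,\mathcal E(f),\qquad t_{\rm rel}\le3t_{\rm mix}.\tag{1}$$
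The first inequality follows from the variational formula for the gap, since all degrees are at least $1$. The second follows from $t_{\rm mix}\ge(t_{\rm rel}-1)\log2$ [LP, Chapter 12] and $t_{\rm mix}\ge1$.

For $z\in K$, let $\tau_z$ be the hitting time of $z$ and let $H_z=\max_x\mathbb E_x\tau_z$. Then
$$t_{\rm mix}\le18H_z\le36\sum_u\deg(u)\,d(z,u).\tag{2}$$
Indeed, the proof of [NP, Lemma 4.1] gives $4\|P^t(z,\cdot)-\pi\|_{\rm TV}^2\le H_z/(2t)$. So the walk from $z$ is within $1/8$ of stationarity at all times from $t=\lceil8H_z\rceil$ on. A walk from any vertex hits $z$ by time $t$ with probability at least $7/8$. Hence $t_{\rm mix}\le2t\le18H_z$. For the second inequality, use Tetali's formula [NP, Corollary 5.3],
$$\mathbb E_x\tau_z=\sum_u\deg(u)\,[\mathcal R(x,z)+\mathcal R(z,u)-\mathcal R(u,x)].$$
The effective resistance $\mathcal R$ is a metric bounded by $d$, so each bracket is at most $2d(z,u)$.

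We also need a consequence of the Ford–Fulkerson algorithm.

**Augmentation.** *Let $Y$ be a set of vertices, let $g\notin Y$, and let $y_1,\dots,y_a\in Y$, with repetitions allowed. Suppose there are edge-disjoint paths from $y_1,\dots,y_a$ to $g$. If there are $a+i$ edge-disjoint paths from $Y$ to $g$, then they can be chosen so that the first $a$ start at $y_1,\dots,y_a$.*

To see this, join a new source to $Y$ by arcs of infinite capacity, and regard the first family as an integer flow. Augment it by one unit $i$ times along simple augmenting paths. These paths never decrease the flow on an arc leaving the source. Now decompose the resulting flow into paths.

## 3. Proof of Theorem 3

As in Aizenman and Barsky [AB], add a ghost vertex $g$, and open each *ghost edge* $xg$ independently with probability $h$. Then $\mathbb P(x\leftrightarrow g)\le M$ for all $x\in V$. Call the other edges *ordinary*, and let $\omega$ denote their states. Clusters and balls always refer to $\omega$.

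For $U\subseteq V$, let $\partial U$ be the set of open edges, including ghost edges, with exactly one endpoint in $U$. Define
$$\kappa(S)=\min\{|\partial U|:S\subseteq U\subseteq V\}.$$
By Menger's theorem, $\kappa(S)$ is the maximum number of edge-disjoint open paths from $S$ to $g$. The function $|\partial U|$ is submodular, so there is a smallest minimizer, which we call $\overline S$.

Let $U^+$ be $U$ together with its neighbours along open ordinary edges. Starting from $S$, define
$$U_0=\overline S,\qquad U_{j+1}=\overline{U_j^+},\qquad\kappa_j=|\partial U_j|,\qquad J=\lfloor1/(4M)\rfloor.$$
The sets $U_j$ increase, and $\kappa(S)=\kappa_0\le\kappa_1\le\cdots$. An ordinary edge of $\partial U_j$ has both endpoints in $U_{j+1}$. Thus **each ordinary edge lies in at most one of the cuts $\partial U_j$**.

### 3.1 The cuts grow slowly

The first lemma extends the pivotal-edge arguments of Menshikov [Me] and [AB] from single edges to cuts of any size.

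**Lemma 4.** *For fixed $S$, we have $\mathbb E\,2^{\kappa_J}\le\mathbb E\,4^{\kappa(S)}$. This remains true after conditioning on the states of any set of edges touching $S$.*

*Proof.* Call $W\subseteq V$ *tight* if $\kappa(W)=|\partial W|$. Each $U_j$ is tight. If $W$ is tight, then for every $U\subseteq V$,
$$|\partial(U\cap W)|\le|\partial U|+|\partial W|-|\partial(U\cup W)|\le|\partial U|.$$
So for $X\subseteq W$, the set $\overline X$ is the smallest minimizer among the sets between $X$ and $W$. It can therefore be computed from the edges touching $W$.

Now fix a configuration with $U_j=W$, and let $\eta$ be its restriction to the edges touching $W$. By induction, any configuration that agrees with $\eta$ and makes $W$ tight has the same $U_0,\dots,U_j$. Call an edge *outside* if it does not touch $W$. We have shown that, given $U_j=W$ and $\eta$, the outside edges have their product law conditioned only on $W$ being tight.

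Let $y_1,\dots,y_a$ be the outer endpoints of the ordinary edges of $\partial W$, listed with multiplicity, and let $Y$ be the set of these vertices. Note that $a\le\kappa_j$. By Menger's theorem, tightness of $W$ is the increasing event
$$\mathcal A=\{\text{there are edge-disjoint open outside paths from }y_1,\dots,y_a\text{ to }g\}.$$
Also $\kappa_{j+1}=\kappa(W\cup Y)$. So $\kappa_{j+1}\ge\kappa_j+i$ exactly when there are $a+i$ edge-disjoint open outside paths from $Y$ to $g$. On $\mathcal A$, augmentation then shows that
$$\mathcal A\circ\{x_1\leftrightarrow g\}\circ\dots\circ\{x_i\leftrightarrow g\}$$
occurs among the outside edges, for some multiset $\{x_1,\dots,x_i\}$ from $Y$. If $a=0$, then $\kappa_{j+1}=\kappa_j$. Otherwise BK gives
$$\mathbb P(\kappa_{j+1}-\kappa_j\ge i\mid U_j=W,\eta)\le\binom{a+i-1}{i}M^i.$$
For $1\le z<1/M$, it follows that the conditional mean of $z^{\kappa_{j+1}-\kappa_j}$ is at most $(1-zM)^{-a}$. Hence
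$$\mathbb E\,z^{\kappa_{j+1}}\le\mathbb E\Big(\frac z{1-zM}\Big)^{\kappa_j}.$$
The map $z\mapsto z/(1-zM)$ decreases $1/z$ by $M$. Applying it $J$ times to $z=2$ gives a number at most $4$, which proves the inequality.

Conditioning on edges touching $S$ preserves independence and affects no outside edge, so the same proof applies. ∎

### 3.2 A large set with a small cut

Fix an integer $\sigma\ge1$ and explore from $S_0=\{v\}$ as follows. At each step, reveal the first unrevealed ordinary edge $xy$, in a fixed order, with $x\in S_t$ and $y\notin S_t$. Put $S_{t+1}=S_t\cup\{y\}$ if it is open, and $S_{t+1}=S_t$ otherwise. Stop when $|S_t|=\sigma$ or no such edge remains. The final set $S\subseteq K(v)$ depends only on $\omega$, and $|S|=\min(\sigma,|K(v)|)$.

**Lemma 5.** $\ \mathbb E\,4^{\kappa(S)}-1\le22M\exp(32M^2(\sigma-1))$.

*Proof.* Let $\mathcal F_t$ be the filtration of the exploration. Let $\omega'$ be the graph of open edges still unrevealed after step $t+1$, including ghost edges.

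Suppose step $t+1$ finds $xy$ open, and condition on $\mathcal F_{t+1}$. Let $\alpha$ and $\alpha+\xi$ be the values of $\kappa(S_t)$ and $\kappa(S_{t+1})$ computed in $\omega'$. All revealed open edges lie inside $S_{t+1}$, so $\kappa(S_{t+1})=\alpha+\xi$. A set $U\supseteq S_t$ either contains $y$ or has $xy\in\partial U$, so $\kappa(S_t)\ge\alpha+\min(1,\xi)$. Therefore
$$4^{\kappa(S_{t+1})}\le4^{\kappa(S_t)}+\sum_{i\ge2}4^{\alpha+i}\,\mathbf 1_{\{\xi\ge i\}}.\tag{3}$$

By augmentation, $\omega'$ contains $\alpha+\xi$ edge-disjoint paths from $S_{t+1}$ to $g$, the first $\alpha$ of which start in $S_t$. The others start at $y$, by maximality of $\alpha$. So for each $a\ge0$, on the event $\{\alpha\ge a,\xi\ge i\}$, the increasing event $\{\alpha\ge a\}$ and $i$ copies of $\{y\leftrightarrow g\}$ occur disjointly. Apply BK and use $4^\alpha=1+\sum_{a\ge1}3\cdot4^{a-1}\mathbf 1_{\{\alpha\ge a\}}$ to get
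$$\mathbb E[4^\alpha\mathbf 1_{\{\xi\ge i\}}\mid\mathcal F_{t+1}]\le M^i\,\mathbb E[4^\alpha\mid\mathcal F_{t+1}].$$
Since $\alpha\le\kappa(S_t)$ and $\sum_{i\ge2}(4M)^i\le32M^2$, (3) yields
$$\mathbb E[4^{\kappa(S_{t+1})}\mid\mathcal F_{t+1}]\le(1+32M^2)\,\mathbb E[4^{\kappa(S_t)}\mid\mathcal F_{t+1}].$$
If $xy$ is closed, then $S_{t+1}=S_t$. Together, the two cases show that
$$(1+32M^2)^{-|S_t|}\,\mathbb E[4^{\kappa(S_t)}\mid\mathcal F_t]\quad\text{is a supermartingale.}\tag{4}$$

It remains to gain the factor $M$. Consider the martingale
$$Q_t=\mathbb P(v\leftrightarrow g\mid\mathcal F_t)=\mathbb P(\kappa(S_t)\ge1\mid\mathcal F_t).$$
We have $Q_0\le M$. Also $Q_{t+1}\le Q_t+M$, because $v\leftrightarrow g$ requires $S_t\leftrightarrow g$ or $y\leftrightarrow g$ in $\omega'$.

Let $\tau$ be the first time that $Q_t\ge1/16$ or the exploration stops. Then $Q_\tau\le1/8$ and $\mathbb EQ_\tau\le M$. By BK for the unrevealed edges, $\mathbb P(\kappa(S_\tau)\ge a\mid\mathcal F_\tau)\le Q_\tau^a$. Hence
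$$\mathbb E[4^{\kappa(S_\tau)}\mid\mathcal F_\tau]\le1+\frac{3Q_\tau}{1-4Q_\tau}\le1+6Q_\tau.$$
If $Q_\tau<1/16$, then $S=S_\tau$. Otherwise $1+6Q_\tau\le22Q_\tau$, and we apply (4) from time $\tau$ on. In both cases,
$$\mathbb E[4^{\kappa(S)}\mid\mathcal F_\tau]-1\le22Q_\tau\, e^{32M^2(\sigma-1)}.$$
Take expectations. ∎

### 3.3 A large spectral gap forces a large cut

Construct the cuts $\partial U_j$ from the explored set $S$, and put $k=hm$.

**Lemma 6.** *Suppose $\omega$ is such that $K=K(v)$ satisfies $|K|\ge m$ and $k\,t_{\rm rel}(K)\le\sigma(J+1)$. Then $\mathbb E[\kappa_J\mid\omega]\ge k/2$.*

*Proof.* Fix $\omega$. Let $\mu$ and $\nu$ be the uniform probability measures on $S$ and $K$. Then
$$\sum_x(\mu(x)-\nu(x))^2=1/|S|-1/|K|\le1/\sigma.$$
Solve $\sum_{y\sim x}(f(x)-f(y))=\mu(x)-\nu(x)$ on $K$. For any constant $a$, we have $\mathcal E(f)=\sum_x(f(x)-a)(\mu(x)-\nu(x))$. So Cauchy–Schwarz and (1) give $\mathcal E(f)\le t_{\rm rel}/\sigma$.

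The gradient flow of $f$ carries $\mu$ to $\nu$ and has no directed cycle. Decomposing it into paths gives a random simple path $\Pi$ in $K$, possibly of length zero. This path starts in $S$, ends at a uniform vertex of $K$, and uses each edge $xy$ with probability $|f(x)-f(y)|$. Thus
$$\sum_e\mathbb P(e\in\Pi)^2\le t_{\rm rel}/\sigma.\tag{5}$$

Mark each $x\in K$ whose ghost edge is open, independently with probability $m/|K|$. The number $N$ of marked vertices has mean $k$. For each marked $x$, independently sample a copy of $\Pi$ conditioned to end at $x$. Let $N_e$ be the number of sampled paths that use $e$. It is a sum of independent indicators with total mean $k\,\mathbb P(e\in\Pi)$. By (5),
$$\mathbb E\sum_e\binom{N_e}2\le\frac{k^2t_{\rm rel}}{2\sigma}\le\frac{k(J+1)}2.$$

A marked vertex in $U_j$ contributes its ghost edge to $\partial U_j$. The path to a marked vertex outside $U_j$ uses an ordinary edge of $\partial U_j$. Since $N_e\le1+\binom{N_e}2$,
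$$N\le\kappa_j+\sum_{e\in\partial U_j\text{ ordinary}}\binom{N_e}2.$$
Sum over $0\le j\le J$. Each ordinary edge appears at most once, so
$$(J+1)N\le(J+1)\kappa_J+\sum_e\binom{N_e}2.$$
Take expectations. ∎

### 3.4 Conclusion

Choose $\sigma=\lceil k/(128M^2)\rceil$. Lemma 4, applied conditionally on the exploration, and Lemma 5 give
$$\mathbb E[2^{\kappa_J}-1]\le22Me^{k/4}.$$
On the first event of Theorem 3,
$$k\,t_{\rm rel}\le\frac k{128M^2}\cdot\frac1{4M}\le\sigma(J+1).$$
By Lemma 6, Jensen's inequality and $k\ge2$, on this event we have $\mathbb E[2^{\kappa_J}-1\mid\omega]\ge2^{k/2}-1\ge2^{k/2}/2$. Its probability is therefore at most $44Me^{k/4}2^{-k/2}\le44Me^{-k/11}$.

For the second event, take $\sigma=1$, so that $\mathbb E[2^{\kappa_J}-1]\le22M$. Since $B(v,J)\subseteq U_J$, every open ghost edge at $B(v,J)$ lies in $\partial U_J$. On the second event, then, $\mathbb E[\kappa_J\mid\omega]\ge k$. The same argument bounds its probability by $44M2^{-k}$. ∎

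## 4. The lower tails in Theorem 1

In this section and the next, put **$a=1$ under (S) and $a=2$ under (T)**. By increasing $C$, we may assume that $A$ exceeds any given constant.

Let $2\lambda\le x\le n^{1/3}/16$, and set
$$h=(x/2\lambda)^an^{-2/3},\qquad M=xn^{-1/3},\qquad m=\beta n^{2/3}/2.$$
We have $\mathbb E[1-(1-h)^{|K(u)|}]\le\mathbb E\min(1,h|K(u)|)$. Under (S), this is at most $h\chi\le M$. Under (T), it is at most $h\int_0^{1/h}\lambda s^{-1/2}ds=M$. Also $hm\ge cx^a\ge2$ once $x$ is large, so Theorem 3 applies.

Call $v$ *bad* if either event of Theorem 3 occurs. The expected number of bad vertices is at most $88xn^{2/3}e^{-cx^a}$. So, except with probability $Ce^{-cx^a}$, there are fewer than $m$ bad vertices.

In that case, at least half the vertices of any large cluster $K$ are not bad. From each of them, at least half of $K$ lies at distance more than $1/(4M)$. Hence
$$t_{\rm rel}(K)>n/(8x)^3,\qquad\bar d(K)\ge n^{1/3}/(16x).$$

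For the mixing time, take $x=A^{1/3}/16$ and use (1). This covers $A\le n$, and for $A>n$ the event is empty because $t_{\rm mix}\ge1$.

For the mean distance, take $x=A/32$. This covers $A\le2n^{1/3}$, and for larger $A$ the event is empty because $\bar d\ge1/2$. The lower tail of the diameter follows from $\operatorname{diam}K\ge\bar d(K)$. ∎

## 5. The upper tails in Theorem 1

### 5.1 Volume

Let $K_{\max}$ be a cluster with the most vertices. The idea of splitting a spanning tree and applying BK is from Hutchcroft [H], as is essentially the second inequality below. The first inequality also counts the possible roots of the pieces.

**Lemma 7.** *For integers $s,k\ge1$,*
$$\mathbb P(|K_{\max}|\ge2sk)\le\Big(\frac{en\,\theta(s)}{sk}\Big)^k,\qquad\theta(3s)\le\theta(s)\,\mathbb P(|K_{\max}|\ge s).$$

*Proof.* In a rooted tree with at least $s$ edges, take a deepest vertex $x$ with at least $s$ edges below it. Each branch below $x$, including its edge to $x$, has at most $s$ edges. So some union of these branches has between $s$ and $2s-1$ edges. Removing this piece, but keeping $x$, deletes at least $s$ vertices and leaves a tree containing the root.

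In a spanning tree of a cluster with at least $2sk$ vertices, we can do this $k$ times. Choose one deleted vertex from each piece. This gives at least $s^k$ sets $\{x_1,\dots,x_k\}$ for which the events $\{|K(x_i)|\ge s\}$ occur disjointly. By BK, the expected number of such sets is at most $\binom nk\theta(s)^k$. Markov's inequality gives the first bound.

If $|K(v)|\ge3s$, remove one piece from a spanning tree rooted at $v$. This shows that $\{|K(v)|\ge s\}$ and $\{|K_{\max}|\ge s\}$ occur disjointly, and BK gives the second bound. ∎

We may assume $A\le n^{1/3}$. Take
$$s=\lceil(4e^2\lambda/A)^an^{2/3}\rceil,\qquad k=\lfloor An^{2/3}/(2s)\rfloor.$$
For large $A$, we have $s\le n^{2/3}$, $k\ge cA^{a+1}$ and $sk\ge An^{2/3}/4$. Moreover $\theta(s)\le An^{-1/3}/(4e^2)$, using $\theta(s)\le\chi/s$ under (S). So Lemma 7 gives the bound $e^{-k}$, and
$$\mathbb P(|K_{\max}|\ge An^{2/3})\le Ce^{-cA^{a+1}}.\tag{6}$$

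Under (T), the second part of Lemma 7 now gives $\theta(3s)\le Cn^{-1/3}e^{-cs^3/n^2}$ for integers $s\ge n^{2/3}$. Summing the tail shows that (T) implies (S). It also shows that, for some $\lambda'=\lambda'(\lambda)$,
$$\theta(s)\le\lambda's^{-1/2}\quad\text{for all }s>0.\tag{7}$$

To count edges, explore $K(v)$ one vertex at a time, revealing all remaining edges at that vertex. The number $X$ of open edges found in one step satisfies $\mathbb E[e^X\mid\text{past}]\le e^{2\lambda}$. Hence
$$\mathbb P\big(|K(v)|\le u/(4\lambda),\ \|K(v)\|>u\big)\le e^{-u/2}.$$
Take $u=An^{2/3}$. A union bound over $v$, together with (6), gives
$$\mathbb P\big(\max_K\|K\|>An^{2/3}\big)\le Ce^{-cA^{a+1}}+Ce^{-An^{2/3}/4}.\tag{8}$$

### 5.2 Mean distance and mixing time under (S)

We use a tree-graph bound in the style of Aizenman and Newman [AN]. Let $uw$ be an edge of $K(v)$, labelled so that $\ell=d(v,u)\le d(v,w)$. A geodesic from $v$ to $u$ avoids $uw$ and carries $\binom{\ell+k}k$ weakly ordered $k$-tuples of vertices $(x_1,\dots,x_k)$. For each tuple, the events
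$$v\leftrightarrow x_1,\quad x_1\leftrightarrow x_2,\quad\dots,\quad x_k\leftrightarrow u,\quad uw\text{ is open}$$
occur disjointly. By BK, the sum of $\binom{\ell+k}k$ over the edges of $K(v)$ has mean at most $\lambda\chi^{k+1}$.

Multiply by $(2\chi)^{-k}$ and sum over $k\ge0$, using
$$\sum_k\binom{\ell+k}ky^k=(1-y)^{-\ell-1}\ge e^{y(\ell+1)}.$$
Both endpoints of the edge are within distance $\ell+1$ of $v$. Therefore
$$Z(v):=\sum_{u\in K(v)}\deg(u)\,e^{d(v,u)/(2\chi)}\quad\text{satisfies}\quad\mathbb EZ(v)\le4\lambda\chi.$$

Let $t\ge1$. Except with probability $4\lambda^2e^{-t}$, we have $\sum_vZ(v)\le e^tn^{4/3}$. Assume this, and let $K$ be large. Jensen's inequality gives $e^{\bar d(K)/(2\chi)}\le e^t\beta^{-2}$, so $\bar d(K)\le Ctn^{1/3}$. This is the claimed bound for the mean distance.

Since $2\|K\|\ge|K|$, some $z\in K$ has $Z(z)/(2\|K\|)\le e^t\beta^{-2}$. Jensen's inequality for the measure $\deg(u)/(2\|K\|)$, together with (2), gives
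$$t_{\rm mix}(K)\le Ctn^{1/3}\|K\|.$$
If $t\le n^{4/3}$, then (8) gives $\max_K\|K\|\le\sqrt t\,n^{2/3}$ except with probability $Ce^{-ct}$. Then all large clusters satisfy $t_{\rm mix}\le Ct^{3/2}n$. If $t>n^{4/3}$, this inequality always holds, because $t_{\rm mix}\le36n^3$ by (2). Taking $t=cA^{2/3}$ completes the (S) column.

### 5.3 Diameter and mixing time under (T)

We combine (6) with the one-arm recursion of Kozma and Nachmias [KN1] and the thin-level argument of [NP, Section 6]. Both are short, so we include them.

Let $\Gamma(r)$ be the maximum, over $w\in W\subseteq V$, of the probability that some vertex is at distance exactly $r$ from $w$ in the open graph induced on $W$. Put $L_j=\{u:d(v,u)=j\}$, and let $\mathcal H_j$ record the states of the edges touching $B(v,j-1)$. A geodesic from $v$ does not return to $B(v,j-1)$ after reaching $L_j$, so
$$\mathbb P(L_{j+r}\ne\emptyset\mid\mathcal H_j)\le|L_j|\,\Gamma(r).\tag{9}$$
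This also holds at stopping times $j$, and in every induced subgraph.

If $|K(v)|<\varepsilon r^2$, then some $j\in[r,2r]$ has $|L_j|\le\varepsilon r$. Apply (9) at the first such $j$, and use (7). This gives
$$\Gamma(3r)\le\frac{\lambda'}{\sqrt\varepsilon\,r}+\varepsilon r\,\Gamma(r)^2.$$
Take $b=27(\lambda'+1)^3$ and $\varepsilon=b^{-4/3}$. By induction $\Gamma(3^i)\le b3^{-i}$. Hence $\Gamma(r)\le3b/r$ for all $r\ge1$.

Next we claim that, for integers $R\ge1$ and all $m>0$,
$$\mathbb P(L_{2R}\ne\emptyset,\ |K(v)|\le m)\le CR^{-1}e^{-cR^2/m}.\tag{10}$$
We may assume $m\ge R$. Call level $j$ *thin* if $|L_j|\le2m/R$, and put $\ell=\lceil12bm/R\rceil$. Let $j_1$ be the first thin level that is at least $R$, and let $j_{i+1}$ be the first that is at least $j_i+\ell$. By (9),
$$\mathbb P(L_{j_i}\ne\emptyset)\le\Gamma(R)2^{1-i}.$$
On the event in (10), at least $R/2$ levels in $[R,2R)$ are thin, and all of them are nonempty. So $L_{j_i}\ne\emptyset$ for $i=\lceil R/(2\ell)\rceil$. This proves (10).

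Now take $R=\lfloor An^{1/3}/4\rfloor$ and $m_i=2^{-i}\sqrt A\,n^{2/3}$ for $i\ge0$. In a cluster of diameter more than $An^{1/3}$, every vertex has $L_{2R}\ne\emptyset$. By (10), the expected number of such clusters with $m_i/2<|K|\le m_i$ is at most
$$\frac{2n}{m_i}\cdot\frac CR\,e^{-cR^2/m_i}\le C2^ie^{-c2^iA^{3/2}}.$$
Sum over $i$, and use (6) for clusters larger than $m_0$. We obtain
$$\mathbb P\big(\max_K\operatorname{diam}K>An^{1/3}\big)\le Ce^{-cA^{3/2}}.\tag{11}$$
The same bound follows for $\bar d$.

Finally, (2) gives $t_{\rm mix}\le72\|K\|\operatorname{diam}K$. Suppose $t_{\rm mix}(K)>72An$. If $A\le n$, then $\|K\|>A^{1/3}n^{2/3}$ or $\operatorname{diam}K>A^{2/3}n^{1/3}$. If $A>n$, then $\|K\|>A$. In both cases, (8) and (11) bound the probability by $Ce^{-cA}$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

The model $G(n,1/n)$ satisfies (NP), and hence (T). Let $\mathsf T$ be a Galton–Watson tree with Poisson(1) offspring. We use three classical facts.

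* The total size of $j$ independent copies of $\mathsf T$ equals $t$ with probability $\frac jt\mathbb P(\mathrm{Poisson}(t)=t-j)$.
* The height of $\mathsf T$ exceeds $r$ with probability at most $C/r$.
* (Many-to-one formula.) Deleting the edges of the path from the root to a vertex at depth $\ell$ leaves a sequence of $\ell+1$ rooted trees. The expected number of such vertices whose sequence has a given property equals the probability that $\ell+1$ independent copies of $\mathsf T$ have it.

### Transfer to $G(n,1/n)$

Fix $y\ge1$ and $\rho>0$. Let $\mathcal G$ be a class of rooted trees with sizes in $[n^{2/3},yn^{2/3}]$, such that $\mathbb P(\mathsf T\in\mathcal G)\ge\rho n^{-1/3}$. Let $X$ count the clusters of $G(n,1/n)$ that lie in $\mathcal G$ for some choice of root. We claim that, for large $n$,
$$\mathbb P(X\ge1)\ge c\rho^2y^{-2}e^{-y^3/3}.\tag{12}$$

By Cayley's formula, uniformly for $t\le yn^{2/3}$, the probability that $K(v)$ is a tree with $t$ vertices is
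$$\binom{n-1}{t-1}t^{t-2}n^{1-t}(1-1/n)^{t(n-t)+\binom t2-t+1}=\mathbb P(|\mathsf T|=t)\,e^{-t^3/(6n^2)+o(1)}.$$
Given their size, both trees have the shape of a uniform rooted labelled tree. Hence $\mathbb EX\ge c\rho y^{-1}e^{-y^3/6}$.

By (T) and BK, $\mathbb EX\le\lambda$ and $\mathbb E[X(X-1)]\le\lambda^2$. Now (12) follows from $\mathbb P(X\ge1)\ge(\mathbb EX)^2/\mathbb E[X^2]$.

### Long trees

Fix $x\ge1$, and put $m=\lceil xn^{2/3}\rceil$ and $R=\lceil x^2n^{1/3}\rceil$. Consider paths from the root that consist of three consecutive blocks of $R$, $j$ and $R$ vertices, where $R\le j\le2R$. Let $\mathcal G$ be the class of trees having such a path for which the trees rooted in each block have total size in $[m,2m]$.

By the first fact and the local central limit theorem, for large $n$ each block condition has probability at least $ce^{-3x^3}$. So the expected number of such paths in $\mathsf T$ is at least $cRe^{-9x^3}$. No tree has more than $6m$ of them. Hence $\mathbb P(\mathsf T\in\mathcal G)\ge cn^{-1/3}e^{-9x^3}$. By (12) with $y=7x$, a cluster in $\mathcal G$ appears with probability at least $e^{-Cx^3}$.

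Such a cluster has $|K|\ge3xn^{2/3}$ and $\bar d(K)\ge R/18$. Let $f$ be $0$ on the first block, $1$ on the last block, linear along the path between them, and constant on each hanging tree. Then $\mathcal E(f)\le1/R$, so (1) gives $t_{\rm mix}\ge mR/6\ge x^3n/6$.

Taking $x=A$, $x=C\sqrt A$ and $x=CA^{1/3}$ proves part (a) for all the upper tails.

### Bushy trees

Fix an integer $q\ge0$ and put $r=2^{-q/2}n^{1/3}$. Take $n$ large, so that in particular $r\ge4^q$.

Let $\mathcal G_0$ be the class of trees with size in $[r^2,2r^2]$ and height at most $C_0r$. For a large enough constant $C_0$, we have $\mathbb P(\mathsf T\in\mathcal G_0)\ge c/r$.

Choose a constant $\delta\in(0,1)$ so that, with probability at least $1/2$, any given number $\ell\le\delta r$ of independent copies of $\mathsf T$ have heights at most $r$ and total size less than $r^2/2$. This is possible by the height bound and $\mathbb E\min(|\mathsf T|,r^2)\le Cr$.

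For $1\le j\le q$, let $\mathcal G_j$ consist of the trees with a vertex $u$ such that:

* $u$ has depth at most $\delta4^{-j}r$;
* $u$ has exactly two children, and both of their subtrees lie in $\mathcal G_{j-1}$;
* deleting these two subtrees leaves fewer than $r^2$ vertices and height at most $2r$.

By induction, trees in $\mathcal G_j$ have size between $2^jr^2$ and $(3\cdot2^j-1)r^2$. The vertex $u$ is unique: it is the vertex nearest the root that has two child subtrees of size at least $r^2$.

Put $w_j=r\,\mathbb P(\mathsf T\in\mathcal G_j)$. The many-to-one formula gives
$$w_j\ge\frac{\delta4^{-j}}{4e}\,w_{j-1}^2.$$
Taking logarithms, dividing by $2^j$ and summing gives $w_q\ge e^{-C2^q}$. By (12) with $y=3$, a cluster in $\mathcal G_q$ appears with probability at least $e^{-C2^q}$.

In a tree of $\mathcal G_q$, any path from the root consists of:

* for each $1\le j\le q$, at most $2\cdot4^{-j}r$ edges with at most $3\cdot2^jr^2$ vertices below them;
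* at most $Cr$ further edges with at most $2r^2$ vertices below them.

So the height is at most $Cr$. The lazy walk takes expected time $2(2s-1)$ to cross, towards the root, an edge with $s$ vertices below it. So from any vertex it hits the root in expected time at most $Cr^3$. By (2),
$$\operatorname{diam}K\le C2^{-q/2}n^{1/3},\qquad t_{\rm mix}(K)\le C2^{-3q/2}n.$$
Taking $2^q$ of order $A^2$ and of order $A^{2/3}$ proves part (a) for the lower tails.

### Part (b)

Start with $G(N,1/N)$, which we call the core. Put $r=N^{1/3}$ and $L=\lfloor\frac16r\log N\rfloor$. To each of $\lfloor N/L\rfloor$ fixed core vertices, attach a new path of $L$ edges, each open with probability $1-1/r$. Then $N\le n\le2N$ and $D\le2$.

The core cluster of a given core vertex has mean size $O(r)$. By symmetry, it contains on average at most $1+O(r/L)$ attachment vertices. Each of these contributes at most $r$ further vertices on average. Starting from a vertex on a path adds at most $2r$ to the mean. So $\chi=O(r)$ and (S) holds.

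By part (a), with probability bounded away from zero the largest core cluster has at least $\beta n^{2/3}$ vertices. Given its size, and with ties broken at random, its vertex set is uniformly distributed. So it then contains at least $cN^{1/3}/\log N$ attachment vertices with probability tending to one.

Each attached path is completely open independently, with probability $N^{-1/6+o(1)}$. With probability tending to one, therefore, one of the paths attached to this cluster is completely open. The cluster then has diameter at least $L$. ∎
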